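\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Twisting a Lefschetz pencil inside a ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Serv\'an proved that every ruled surface of negative Euler characteristic carries infinitely many inequivalent Lefschetz pencils of one genus, all compatible with one symplectic form. We give a short proof. One pencil is written down by a formula, and the others are obtained by composing half of it with the powers of a symplectomorphism of the ruled surface. The manifold, the base points, the symplectic form and a regular fiber therefore never change. The proof uses no gauge theory, no classification of symplectic forms, and no monodromy factorizations.
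\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Donaldson \cite{Don} and Gompf \cite{Gom}, Lefschetz pencils give a topological description of closed symplectic $4$-manifolds. The description is far from unique, since a manifold carries pencils of arbitrarily large genus. It is harder to say how much freedom remains once the genus is fixed.

\begin{question}[{cf.\ \cite[Problem 4.98]{K3}, \cite[Question 6.4]{BH}}]
Which closed symplectic $4$-manifolds carry infinitely many inequivalent Lefschetz pencils of the same genus?
\end{question}

The first examples were found by Lee and Serv\'an \cite{LS}. They are the \emph{ruled surfaces} of negative Euler characteristic, that is, the two oriented $S^2$-bundles over a closed oriented surface of genus $g\geq 2$. The purpose of this paper is to give a simpler proof of their two main theorems. Call a pencil or fibration \emph{compatible} with a symplectic form if the smooth part of each of its fibers is a symplectic submanifold.

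\begin{thm}[{cf.\ \cite[Theorem 1.1]{LS}}]\label{thm:pencils}
Let $X$ be a ruled surface with $\chi(X)=4-4g<0$. There are a symplectic form $\omega$ on $X$, a set $B\subset X$ of four points, and pairwise inequivalent Lefschetz pencils $\pi_n\colon X-B\to S^2$, $n\in\Z_{\geq0}$, of genus $2g$, all compatible with $\omega$. The pencils have a regular fiber in common. In particular, their regular fibers are homologous.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 1.2]{LS}}]\label{thm:fibrations}
For $X$ as above, there are a symplectic form on $X\#4\overline{\CP^2}$ and infinitely many pairwise inequivalent Lefschetz fibrations $X\#4\overline{\CP^2}\to S^2$ of genus $2g$, all compatible with this form and having a regular fiber in common.
\end{thm}

\begin{rmk}
The proof gives slightly more than \cite{LS}. The symplectic forms are K\"ahler, and the pencils share not only their base points but all of their fibers over a hemisphere.
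\end{rmk}

\subsection{A road map to the proof of Theorems \ref{thm:pencils} and \ref{thm:fibrations}}

The proof in \cite{LS} cuts a Lefschetz fibration in half and reglues it by the powers of a mapping class. This produces a sequence of abstract $4$-manifolds, and most of the work goes into recognizing them, together with their sections, fiber classes and symplectic forms. We arrange for the regluing map to be the restriction of a symplectomorphism of $X$. Then there is nothing to recognize.

\medskip\noindent\textbf{A pencil given by a formula.}
Let $\Sigma$ be a hyperelliptic curve of genus $g$ and $u\colon\Sigma\to\CP^1$ a map of degree two with a double pole. The rational function
\[
(x,z)\longmapsto\frac{2z+u(x)}{1-z^2}
\]
on $\Sigma\times\CP^1$ becomes a pencil with four base points after one or two elementary transformations. This accounts for both ruled surfaces.

\medskip\noindent\textbf{Twisting half of the pencil.}
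Take the finite branch values of $u$ very close to $0$. Then $u$ is almost zero on a subsurface $U\subset\Sigma$ of full genus. After a small perturbation, the pencil is independent of $x\in U$ whenever $z$ is near the real circle. Let $f$ be an area-preserving diffeomorphism supported in $U$. On $U\times\CP^1$, replace $x$ by $f^n(x)$ when $z$ is in the upper half-plane, and do nothing otherwise. The result is again a pencil. It is compatible with the original symplectic form, because that form is a product over $U$.

\medskip\noindent\textbf{Telling the pencils apart.}
Here we follow Lee and Serv\'an. When $f$ is a bounding pair map, the number $n$ can be read from the image under the Johnson homomorphism of the Torelli part of the monodromy group. The computation needs only one vanishing cycle, which is visible in the formula.

\subsection{Previous work}

Finite collections of inequivalent pencils or fibrations on one manifold were constructed by Park--Yun \cite{PY}, Baykur--Hayano \cite{BH}, Baykur \cite{Bay} and Hamada \cite{Ham}, among others; see \cite{LS} for a fuller history.

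To our knowledge, \cite{LS} contains the only earlier proof of Theorems \ref{thm:pencils} and \ref{thm:fibrations}. It starts from the fibration of Matsumoto, Cadavid and Korkmaz \cite{Mat,Cad,Kor} and Hamada's factorizations locating its sections \cite{Ham}. It identifies the total spaces by Liu's theorem \cite{Liu}, and the fiber classes by the symplectic Thom conjecture and minimal genus computations. It then builds a Gompf--Thurston form on each total space and compares these forms using uniqueness theorems of Lalonde--McDuff \cite{LM} and McDuff. None of these ingredients is used here. Besides textbook facts on Lefschetz singularities and K\"ahler forms, we quote only the basic properties of the Johnson homomorphism.

We do take two ideas from \cite{LS}. The first is to twist a hyperelliptic fibration by a product of two bounding pair maps; Lee and Serv\'an credit F.~Lin with the suggestion to twist by the Torelli group. The second is to detect the twisting by divisibility under the Johnson homomorphism, and Section \ref{sec:johnson} is a shortened form of their argument. Partial conjugation itself is older; see Auroux \cite{Aur} and Baykur \cite{Bay}. Base change to a hyperelliptic curve is a standard source of hyperelliptic fibrations (see e.g.\ \cite[Section 5]{LZ}), and adding a large form from the base is Thurston's device \cite{Thu}. Our contribution is to realize the twisting by an ambient symplectomorphism.

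Our starting pencil was modeled on the Matsumoto--Cadavid--Korkmaz fibration and has the same number of singular fibers. We neither prove nor need that our pencils are equivalent to those of \cite{LS}.

\subsection{Organization of the paper}

Section \ref{sec:background} fixes conventions and describes the twisting operation. Section \ref{sec:construction} constructs the pencil, the symplectic form and the symplectomorphism. Section \ref{sec:johnson} distinguishes the twisted pencils and deduces the two theorems.

\section{Lefschetz pencils and mapping class groups}\label{sec:background}

This section sets up the twisting operation and the invariant that will detect it. We identify $S^2$ with $\CP^1=\C\cup\{\infty\}$. Write $E=\R\cup\{\infty\}$ for the equator and $D_+,D_-$ for the open upper and lower half-planes.

\subsection{Pencils, fibrations, and monodromy}

Let $X$ be a closed oriented $4$-manifold and $B\subset X$ a nonempty finite set. A \emph{Lefschetz pencil} is a smooth map $\pi\colon X-B\to\CP^1$ that, in orientation-preserving complex charts, has the form $z_1/z_2$ near each point of $B$ and the form $z_1^2+z_2^2$ near each critical point. We require distinct critical points to have distinct values. The \emph{fiber} over $t$ is $F_t=\pi^{-1}(t)\cup B$. The blow-up of $X$ at $B$ is
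\[
Y=\{(q,t)\in X\times\CP^1 : q\in F_t\},
\]
and its projection to $\CP^1$ is the associated \emph{Lefschetz fibration}. In our examples no fiber contains an embedded sphere, so the fibrations are relatively minimal.

Two pencils, or two fibrations, are \emph{equivalent} if they are intertwined by diffeomorphisms of the total spaces and of $\CP^1$; for pencils, base points must go to base points. Over the regular values, $Y$ is a surface bundle. The image of its monodromy in the mapping class group $\Mod(F)$ of a regular fiber $F$ is the \emph{monodromy group}. A loop that runs out along a path and once around a critical value has as its monodromy the Dehn twist $T_b$ about the corresponding vanishing cycle $b$ \cite[Section 8.2]{GS}.

An equivalence of pencils or fibrations induces a fiber-preserving homeomorphism of the associated surface bundles. Hence \emph{equivalent pencils or fibrations have monodromy groups that are conjugate by a homeomorphism of the fibers}, possibly an orientation-reversing one.

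\subsection{Partial conjugation by a symplectomorphism}

Let $\pi\colon X-B\to\CP^1$ be a pencil compatible with a symplectic form $\omega$. Suppose that $1$ is a regular value, and put $F=F_1$. Let $\Psi$ be a symplectomorphism of $(X,\omega)$, equal to the identity near $B$, such that
\begin{equation}\label{eq:star}
\text{$\Psi$ preserves $\pi^{-1}(D_+)$, and preserves each fiber over an open annulus $A\supset E$.}
\end{equation}
For $n\geq0$ define
\begin{equation}\label{eq:pin}
\pi_n=\begin{cases}\pi\circ\Psi^n&\text{on }\pi^{-1}(D_+),\\ \pi&\text{elsewhere.}\end{cases}
\end{equation}
Let $\varphi\in\Mod(F)$ be the class of $\Psi|_F$. Put $V_\pm=D_\pm\cup A$, and let $G_\pm\leq\Mod(F)$ consist of the monodromies of $\pi$ along loops of regular values in $V_\pm$ based at $1$.

\begin{lem}\label{lem:twist}
Each $\pi_n$ is a Lefschetz pencil on $X$ with base locus $B$, compatible with $\omega$ and having $F$ as a regular fiber. Its monodromy group is
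\[
G_n=\langle G_-,\ \varphi^{-n}G_+\varphi^n\rangle .
\]
\end{lem}

\begin{proof}
By \eqref{eq:star}, $\pi_n$ equals $\pi\circ\Psi^n$ on the open set $\pi^{-1}(V_+)$ and equals $\pi$ on the open set $\pi^{-1}(V_-)$. It also equals $\pi$ near $B$. So it is smooth and has the required local models. Its fiber over $t$ is $\Psi^{-n}(F_t)$ for $t\in V_+$ and $F_t$ for $t\in V_-$. Thus each fiber has at most one critical point and is symplectic where it is smooth.

The monodromy of $\pi_n$ is that of $\pi$ over $V_-$, and is that of $\pi$ conjugated by $\varphi^n$ over $V_+$. The regular values in $V_+\cap V_-=A$ form a connected set, so van Kampen's theorem gives the formula for $G_n$.
\end{proof}

\subsection{The Johnson homomorphism}

Let $F$ be a closed oriented surface of genus $h\geq3$. Let $H=H_1(F;\Z)$, and let $\I\trianglelefteq\Mod(F)$ be the \emph{Torelli group}, the kernel of the action on $H$. For a symplectic basis $e_1,e_1',\dots,e_h,e_h'$ of $H$, put
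\[
\Omega=\sum_i e_i\wedge e_i',\qquad \Lambda=(\wedge^3H)/(\Omega\wedge H).
\]
If $e$ is a basis vector other than $e_i,e_i'$, then for every $c\in H$
\begin{equation}\label{eq:coeff}
\text{the coefficient of $e_i\wedge e_i'\wedge e$ in $\Omega\wedge c$ is the coefficient of $e$ in $c$.}
\end{equation}
In particular $\Omega\wedge H$ is a direct summand of $\wedge^3H$, and $\Lambda$ is free abelian.

\begin{thm}[{Johnson \cite{Joh}; see \cite[Section 6.6]{FM}}]\label{thm:johnson}
There is a homomorphism $\tau\colon\I\to\Lambda$ with the following properties.
\begin{enumerate}[(a)]
\item $\tau(k\psi k^{-1})=k_*\tau(\psi)$ for all $\psi\in\I$ and $k\in\Mod(F)$.
\item Suppose that nonseparating curves $\gamma,\gamma'$ together bound a subsurface $S$ of genus one, and that $c,c'\in H_1(S)$ have intersection number $\pm1$. Then $T_\gamma T_{\gamma'}^{-1}\in\I$ and $\tau(T_\gamma T_{\gamma'}^{-1})=\pm[\gamma]\wedge c\wedge c'$.
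\end{enumerate}
\end{thm}

The map $\tau$ is defined by the action on the two-step nilpotent quotient of $\pi_1(F)$, and the orientation enters only through the duality $H\cong H^*$. So (a) holds up to sign for orientation-reversing $k$ as well. It follows that the subgroups
\[
\I(n)=\tau^{-1}(n\Lambda),\qquad n\geq0,
\]
are normalized by every homeomorphism of $F$.

\section{A pencil with a symmetry near the equator}\label{sec:construction}

Fix $g\geq2$. In this section we produce the input for Lemma \ref{lem:twist}.

\begin{prop}\label{prop:input}
Each of the two ruled surfaces over a surface of genus $g$ carries a K\"ahler form $\omega$, a compatible Lefschetz pencil $\pi$ of genus $2g$ with four base points and with $1$ as a regular value, and a symplectomorphism $\Psi$ that is the identity near the base points and satisfies \eqref{eq:star}.
\end{prop}

Section \ref{sec:johnson} will use the particular $\pi$ and $\Psi$ constructed below.

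\subsection{A family of quadratic maps}

For $a\in\C$ let
\[
R_a(z)=\frac{2z+a}{1-z^2}.
\]
For $t\neq0,\infty$, the equation $t(1-z^2)=2z+a$ can be rewritten as
\begin{equation}\label{eq:square}
a+t\,(z+t^{-1})^2=t+t^{-1}.
\end{equation}
If $a=\pm2$, then $R_a$ reduces to a M\"obius map. Otherwise it has degree two. Its critical values are then the two solutions $t$ of $t+t^{-1}=a$, taken at the critical points $z=-t^{-1}\neq\pm1$. In particular, $R_0$ has critical points $\pm i$. Since
\[
\operatorname{Im}R_0(z)=\frac{2(1+|z|^2)}{|1-z^2|^2}\operatorname{Im}z,
\]
the map $R_0$ preserves each of $D_+$, $E$ and $D_-$.

We now make the family independent of $a$ near $\{0\}\times E$. Choose a smooth function $\beta\colon\CP^1\to[0,1]$ that equals $1$ on an open neighborhood $N$ of $E$ and has $\pm i\notin\supp\beta$. Choose a smooth function $\lambda\colon\C\to[0,1]$ that equals $1$ for $|a|\leq1$ and $0$ for $|a|\geq2$. For $0<\varepsilon<\frac12$ put
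\[
Q_a(z)=R_{\tilde a}(z),\qquad\text{where }\tilde a=\bigl(1-\lambda(a/\varepsilon)\beta(z)\bigr)\,a .
\]
Then $Q_a(z)=R_a(z)$ outside the compact set $K=\{|a|\leq2\varepsilon\}\times\supp\beta$, and
\begin{equation}\label{eq:flat}
Q_a(z)=R_0(z)\qquad\text{for }|a|\leq\varepsilon,\ z\in N.
\end{equation}

\begin{lem}\label{lem:Q}
The following hold if $\varepsilon$ is small enough.
\begin{enumerate}[(a)]
\item For $(a,z)\in K$, the map $Q_a$ is an orientation-preserving local diffeomorphism at $z$.
\item For $a\neq\pm2$, the map $Q_a\colon\CP^1\to\CP^1$ is a branched double cover. It has the same critical points as $R_a$ and agrees with $R_a$ near them.
\item For $|a|\leq\varepsilon$, the map $Q_a$ preserves each of $D_+$, $E$ and $D_-$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|a|\leq2\varepsilon$, the function $z\mapsto\tilde a$ has $C^1$-norm $O(\varepsilon)$. So as $\varepsilon\to0$, both $Q_a$ and $R_a$ tend to $R_0$ in the $C^1$ topology, uniformly in these $a$. Since $R_0$ has no critical point on $\supp\beta$, statement (a) holds for both $Q_a$ and $R_a$ when $\varepsilon$ is small. This gives (b), because $Q_a$ is homotopic to $R_a$ and agrees with it off $K$. On $N$, statement (c) follows from \eqref{eq:flat}. Off $N$ it holds for small $\varepsilon$ because $R_0$ maps the compact set $D_\pm-N$ into the open set $D_\pm$.
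\end{proof}

Fix such an $\varepsilon$ from now on.

\subsection{The pencil}

Choose real numbers $\varepsilon>r_1>r_2>\dots>r_{2g+1}>0$. Let $\Sigma$ be the compact Riemann surface of genus $g$ defined by
\[
y^2=(u-r_1)\cdots(u-r_{2g+1}).
\]
The function $u$ has a double pole at a point $x_\infty$, and its other critical points lie over the $r_j$. Fix a point $x_0$ with $u(x_0)=-2$. Starting from $\Sigma\times\CP^1$ with fiber coordinate $z$, we form two holomorphic $\CP^1$-bundles $p\colon X\to\Sigma$.
\begin{itemize}
\item To get $X'$, reglue near $x_\infty$ using the fiber coordinate $\zeta=sz$, where $s$ is a local coordinate with $u=s^{-2}$.
\item To get $X''$, also reglue near $x_0$ using the fiber coordinate $\xi=s/(z-1)$, where now $s=u+2$.
\end{itemize}
Each regluing is given by a matrix whose determinant has a simple zero at $s=0$. So $X'$ and $X''$ are the projectivizations of rank-two bundles of odd and even degree, respectively. Smoothly, $X'$ is the nontrivial $S^2$-bundle and $X''$ is the trivial one.

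Let $X$ be either surface, and call the fibers of $p$ \emph{rulings}. Define
\[
\pi(x,z)=Q_{u(x)}(z).
\]
This map is meromorphic outside the compact set $\widetilde K=\{(x,z):(u(x),z)\in K\}$.

\begin{lem}\label{lem:pencil}
The map $\pi$ is a Lefschetz pencil on $X$ with four base points, all lying over $u=\pm2$. Its critical values are $0$, $\infty$, and the solutions of $t+t^{-1}=r_j$ for $1\leq j\leq 2g+1$. The associated Lefschetz fibration $Y\to\CP^1$ is the same for $X'$ and $X''$.
\end{lem}

\begin{proof}
We examine the rulings of $X'$ in turn.

\emph{The four rulings over $u=\pm2$.} Each contains one base point, where $(u,z)=\pm(2,-1)$. There $u$ is a local coordinate on $\Sigma$, so the numerator $2z+u$ and the denominator $1-z^2$ are local coordinates on $X'$. On the rest of the ruling $\pi$ is a M\"obius map, so it has no critical point.

\emph{The other rulings over finite values of $u$.} A critical point of $\pi$ is critical for $Q_u$. By Lemma \ref{lem:Q} it lies outside $\widetilde K$ and has $z=-t^{-1}\neq\pm1$, where $t$ is its value and $t+t^{-1}=u$. At a point of this form $\partial R_u/\partial u=(1-z^2)^{-1}\neq0$. Such a point is therefore critical for $\pi$ exactly when $du=0$, that is, when $u=r_j$ for some $j$. Near it put $s=\sqrt{u-r_j}$ and $w=\sqrt{\pi}\,(z+\pi^{-1})$. These are local coordinates, because $d\pi=0$ at the point. Equation \eqref{eq:square} becomes
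\begin{equation}\label{eq:chart}
s^2+w^2=\pi+\pi^{-1}-r_j .
\end{equation}
Since $t\neq\pm1$, the function $t+t^{-1}-r_j$ is a local coordinate at the critical value. So \eqref{eq:chart} is a Lefschetz chart.

\emph{The ruling over $x_\infty$.} Near this ruling, with $\eta=\zeta^{-1}$,
\[
\pi=\frac{1+2s\zeta}{s^2-\zeta^2}=\frac{\eta^2+2s\eta}{s^2\eta^2-1}.
\]
On $s=0$ this is $-\zeta^{-2}$. There is no base point, and the only critical points are $\zeta=0$ and $\eta=0$, with values $\infty$ and $0$. The quadratic forms $s^2-\zeta^2$ and $\eta^2+2s\eta$ are nondegenerate, so the holomorphic Morse lemma provides Lefschetz charts.

The critical values found are distinct, so the claims for $X'$ follow. The surface $X''$ differs from $X'$ only in the ruling over $x_0$, near which
\[
\pi=-\frac{\xi(\xi+2)}{2\xi+s}.
\]
This ruling contains one base point, $s=\xi=0$, where the numerator and denominator are local coordinates. On the rest of the ruling $\pi$ is a M\"obius map. Finally, passing from $z-1$ to $\xi=s/(z-1)$ is an elementary transformation: the blow-up of $X'$ at $s=z-1=0$ is the blow-up of $X''$ at $s=\xi=0$. So both pencils give the same fibration.
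\end{proof}

\begin{lem}\label{lem:fibers}
For each regular value $t$, the map $p\colon F_t\to\Sigma$ is a double cover branched over the two points of $u^{-1}(t+t^{-1})$. Hence $F_t$ has genus $2g$. No fiber of $\pi$ contains an embedded sphere.
\end{lem}

\begin{proof}
We may work in $X'$. Consider any fiber. Off $\widetilde K$ it is a holomorphic curve containing no ruling. At points of $\widetilde K$, it projects to $\Sigma$ by an orientation-preserving local diffeomorphism, by Lemma \ref{lem:Q}(a). So each of its components is a branched cover of $\Sigma$ and cannot be a sphere.

Now let $t$ be regular. Then $F_t$ meets the ruling over $x$ in one point if $u(x)=t+t^{-1}$, and in two points otherwise. This follows from \eqref{eq:square} if $u(x)=\pm2$, from the formula $\pi=-\zeta^{-2}$ if $x=x_\infty$, and from Lemma \ref{lem:Q}(b) in all other cases. The Riemann--Hurwitz formula gives the genus.
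\end{proof}

\subsection{The symplectic form and the symplectomorphism}

Let $U=\{|u|<\varepsilon\}\subset\Sigma$. This is the complement of a closed disk, and $p^{-1}(U)=U\times\CP^1$ contains no base point. The curves
\[
c_j=u^{-1}([r_{j+1},r_j]),\qquad 1\leq j\leq 2g,
\]
form a chain in $U$: consecutive curves cross once, and the others are disjoint.

Take a closed round disk in $\{|a|<\varepsilon\}$ that contains $r_1,\dots,r_4$ in its interior and misses the other $r_j$. Its preimage $S\subset U$ has genus one and two boundary curves $\gamma,\gamma'$, and it deformation retracts onto $c_1\cup c_2\cup c_3$. The class $[\gamma]$ generates the radical of the intersection form on $H_1(S)$, so
\begin{equation}\label{eq:gamma}
[\gamma]=\pm c_1\pm c_3 .
\end{equation}
This class pairs nontrivially with $c_4$, so $\gamma$ and $\gamma'$ are nonseparating in $U$.

Fix a positive area form $\omega_\Sigma$ on $\Sigma$. Represent $T_\gamma T_{\gamma'}^{-1}$ by a diffeomorphism $f$ that preserves $\omega_\Sigma$ and has compact support in $U$. (In annular coordinates with $\omega_\Sigma=dr\wedge d\theta$, a twist $(r,\theta)\mapsto(r,\theta+\rho(r))$ preserves area.) Define
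\[
\Psi=f\times\Id\ \text{ on }U\times\CP^1,\qquad\Psi=\Id\ \text{ elsewhere.}
\]

\begin{proof}[Proof of Proposition \ref{prop:input}]
By Lemmas \ref{lem:pencil} and \ref{lem:fibers}, $\pi$ is a pencil of genus $2g$ with four base points, and $1$ is a regular value. The map $\Psi$ is the identity near the base points.

\emph{The form.} Write $X=\mathbb P(\mathcal V)$, where $\mathcal V$ is the rank-two bundle defined by the gluing matrices. Give $\mathcal V$ a Hermitian metric that is the standard one in the trivialization over $U$. The curvature form $\sigma$ of $\mathcal O(1)$ is a closed real $(1,1)$-form, positive on the rulings. Over $U$ it is the pullback of the Fubini--Study form from $\CP^1$. For all large $C$, the form
\[
\omega=\sigma+C\,p^*\omega_\Sigma
\]
is K\"ahler \cite[Section 3.3]{Voi}. Off $\widetilde K$ the fibers of $\pi$ are holomorphic, hence symplectic where smooth. On the compact set $\widetilde K$, the form $p^*\omega_\Sigma$ is positive on $\ker d\pi$ by Lemma \ref{lem:Q}(a), so the same is true of $\omega$ for large $C$. Thus $\pi$ is compatible with $\omega$. Over $U$ the form $\omega$ is a product, so $\Psi$ preserves it.

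\emph{Condition \eqref{eq:star}.} It suffices to look over $U$. There $\pi^{-1}(D_+)$ is $U\times D_+$ by Lemma \ref{lem:Q}(c), and $\Psi$ preserves this set. By the same lemma, the compact set $\{Q_a(z):|a|\leq\varepsilon,\ z\notin N\}$ misses $E$. Choose an annulus $A\supset E$ disjoint from it. Then \eqref{eq:flat} gives
\begin{equation}\label{eq:sheets}
F_t\cap p^{-1}(U)=U\times\bigl(R_0^{-1}(t)\cap N\bigr)\qquad\text{for }t\in A,
\end{equation}
and $\Psi$ preserves this set too.
\end{proof}

\section{Distinguishing the pencils via the Johnson homomorphism}\label{sec:johnson}

Apply Lemma \ref{lem:twist} to the pencil $\pi$ and the symplectomorphism $\Psi$ just constructed, and keep the notation $F$, $\varphi$, $G_\pm$, $G_n$. These are the same for $X'$ and $X''$, so we work with $X'$. It remains to prove the following.

\begin{prop}\label{prop:nonconj}
If $m,n\geq0$ and $G_m$ is conjugate to $G_n$ by a homeomorphism of $F$, then $m=n$.
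\end{prop}

The set $R_0^{-1}(1)$ consists of two points of $E$. By \eqref{eq:sheets}, the part of $F$ over $U$ therefore consists of two disjoint copies $U^1,U^2$ of $U$, and $\Psi$ acts on each by $f$. Since $F$ has genus $2g$,
\[
H=H_1(F)=H_1(U^1)\oplus H_1(U^2).
\]
Write $c_j^k$ for the copy of $c_j$ in $U^k$. The class $\varphi$ is a product of two bounding pair maps, one in each sheet. By Theorem \ref{thm:johnson}(b) and \eqref{eq:gamma}, it lies in $\I$ and
\begin{equation}\label{eq:tauphi}
\tau(\varphi)=\pm\,c_1^1\wedge c_2^1\wedge c_3^1\ \pm\ c_1^2\wedge c_2^2\wedge c_3^2 .
\end{equation}
None of the signs will matter.

\begin{lem}\label{lem:divisible}
For every $n\geq0$, we have $G_n\cap\I\leq\I(n)$.
\end{lem}

\begin{proof}
The involution $(u,y,z)\mapsto(u,-y,z)$ extends over $x_\infty$ by $(s,\zeta)\mapsto(-s,-\zeta)$. It preserves $\pi$ and lifts to $Y$. Hence its restriction $\iota\in\Mod(F)$ commutes with $G_+$ and $G_-$. On each $U^k$ it is the hyperelliptic involution, so it acts by $-1$ on $H$ and on $\Lambda$.

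The subgroup $\I(n)$ is normal in $\Mod(F)$ and contains $\varphi^n$. So any $k\in G_n$ can be written as $k=k_0k_1$ with $k_0\in\langle G_-,G_+\rangle$ and $k_1\in\I(n)$. If $k\in\I$, then $k_0\in\I$ and
\[
\tau(k_0)=\tau(\iota k_0\iota^{-1})=-\tau(k_0).
\]
As $\Lambda$ is torsion-free, $\tau(k_0)=0$. Thus $k\in\I(n)$.
\end{proof}

For a bound in the other direction, we find a vanishing cycle shared by the two hemispheres.

\begin{lem}\label{lem:cycle}
There is a simple closed curve $b\subset F$ with $T_b\in G_+\cap G_-$ such that, for $k=1,2$, the curve $b$ crosses $c_1^k$ exactly once and is disjoint from $c_2^k$ and $c_3^k$.
\end{lem}

\begin{proof}
Let $\theta_1\in(0,\frac\pi2)$ satisfy $2\cos\theta_1=r_1$. Consider $t=e^{i\theta}$ with $|\theta|<\theta_1$, so that $t+t^{-1}\in(r_1,2]$. These are regular values. The set
\[
\alpha_t=u^{-1}\bigl([r_1,\,t+t^{-1}]\bigr)\subset\Sigma
\]
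is an embedded arc, and by Lemma \ref{lem:fibers} its endpoints are the two branch points of $F_t\to\Sigma$. Its preimage $b_t\subset F_t$ is therefore a simple closed curve, varying continuously with $t$.

When $t$ is close to either critical value $e^{\pm i\theta_1}$, the curve $b_t$ is the circle of real solutions of $s^2+w^2=t+t^{-1}-r_1$ in the chart \eqref{eq:chart}. This is the standard vanishing cycle. So $b=b_1$ is the vanishing cycle for both arcs of the unit circle running from $1$ to $e^{\pm i\theta_1}$. One arc lies in $V_+$ and the other in $V_-$, so $T_b\in G_+\cap G_-$.

Finally, $b\cap U^k$ is a copy of $u^{-1}([r_1,\varepsilon))$. It misses $c_2^k$ and $c_3^k$, and it meets $c_1^k$ only over $u=r_1$. In the coordinate $s=\sqrt{u-r_1}$, the two curves there are the real and imaginary axes.
\end{proof}

\begin{lem}\label{lem:primitive}
There is a primitive element $v\in\Lambda$ such that $nv\in\tau(G_n\cap\I)$ for every $n\geq0$.
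\end{lem}

\begin{proof}
Put $v=\tau(\varphi)-(T_b)_*\tau(\varphi)$. The element $T_b\cdot\varphi^{-n}T_b^{-1}\varphi^n$ lies in $G_n$ by Lemma \ref{lem:cycle}, and it lies in $\I$ because $\varphi$ does. By Theorem \ref{thm:johnson}(a), its image under $\tau$ is $nv$.

On homology, $T_b$ sends $c_1^k$ to $c_1^k\pm b$ and fixes $c_2^k$ and $c_3^k$. So \eqref{eq:tauphi} gives
\[
v=\pm\,c_2^1\wedge c_3^1\wedge b\ \pm\ c_2^2\wedge c_3^2\wedge b .
\]
The class $b$ is primitive, since $b\cdot c_1^1=\pm1$, and it is orthogonal to the four classes $c_2^k,c_3^k$. Hence $H$ has a symplectic basis with $(e_k,e_k')=(c_2^k,\pm c_3^k)$ for $k=1,2$ and with $e_3=b$. The genus of $F$ is at least $4$, so we may define a functional on $\wedge^3H$ by
\[
\ell=(\text{coefficient of }e_1\wedge e_1'\wedge e_3)-(\text{coefficient of }e_4\wedge e_4'\wedge e_3).
\]
By \eqref{eq:coeff}, $\ell$ vanishes on $\Omega\wedge H$, so it descends to $\Lambda$. Since $\ell(v)=\pm1$, the element $v$ is primitive.
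\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonconj}]
Every homeomorphism of $F$ normalizes $\I$ and $\I(n)$. So if $G_m$ is conjugate to $G_n$, then $G_m\cap\I\leq\I(n)$ by Lemma \ref{lem:divisible}. Lemma \ref{lem:primitive} now gives $mv\in n\Lambda$, and hence $m\in n\Z$. Exchanging the roles of $m$ and $n$ gives $n\in m\Z$. Therefore $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
The ruled surface $X$ is diffeomorphic to $X'$ or $X''$. By Proposition \ref{prop:input} and Lemma \ref{lem:twist}, the maps $\pi_n$ of \eqref{eq:pin} are pencils of genus $2g$ with the same four base points and the common regular fiber $F$, and all are compatible with $\omega$. They are pairwise inequivalent by Proposition \ref{prop:nonconj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibrations}]
Choose a neighborhood $W$ of $B$ that lies over $\{|u|>1\}$. On $W$, every $\pi_n$ equals $\pi$ and is meromorphic. So all the $\pi_n$ lift to Lefschetz fibrations on the same blow-up $Y\cong X\#4\overline{\CP^2}$, and the lifts are holomorphic over $W$. They are relatively minimal by Lemma \ref{lem:fibers}, since each of their fibers is a copy of a fiber of $\pi$.

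The surface $Y$ has a K\"ahler form that agrees with $\omega$ outside the preimage of a compact subset of $W$ \cite[Section 3.3]{Voi}. All the fibrations are compatible with this form: their fibers are holomorphic over $W$ and $\omega$-symplectic elsewhere. They share the regular fiber $F$, and they are pairwise inequivalent by Proposition \ref{prop:nonconj}.
\end{proof}

\end{document}
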